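# A direct proof of the flow representation of stable processes with stationary increments

Claude

*Autonomous unpublished manuscript*

**Abstract.** Surgailis, Rosiński, Mandrekar and Cambanis represented symmetric α-stable processes with stationary increments by nonsingular flows and cocycles. We give a short proof from textbook facts. Minimality says that a point of the underlying space can be computed from the values of the kernel at that point. Applying the same formula to the time-shifted kernel gives the flow, and a second formula gives the cocycle and the Radon–Nikodym derivative together. The proof does not assume the structure theorem for stationary stable processes, and it reproves that theorem.

## 1. The theorem

Let $0<\alpha<2$ and let $\mathbb F$ be $\mathbb R$ or $\mathbb C$. Let $\mu$ be a σ-finite measure on a standard Borel space $S$. Let $M$ be a symmetric α-stable (SαS) random measure with control measure $\mu$, rotationally invariant in the complex case. Write $L^\alpha=L^\alpha(S,\mu;\mathbb F)$.

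A family $(h_u)\subset L^\alpha$ has *full support* if there is no set of positive measure on which every $h_u$ vanishes a.e. It is *minimal* if, in addition, the ratios $h_u/h_v$ generate the Borel σ-field modulo null sets. We put $x/0=0$.

A *nonsingular flow* is a jointly Borel action $(\varphi_t)_{t\in\mathbb R}$ on $S$ that preserves the class of null sets. The group law is required at every point. A *cocycle* is a jointly Borel $\mathbb F$-valued function $a_t(s)$ of modulus one such that $a_{r+t}=a_t\cdot(a_r\circ\varphi_t)$ a.e. for all $r,t$. A flow and a cocycle define a group of isometries of $L^\alpha$:
$$
U_t g=a_t\,\rho_t^{1/\alpha}\,g\circ\varphi_t,\qquad \rho_t=\frac{d(\mu\circ\varphi_t)}{d\mu}.
$$

As in [1], integrals of curves are limits of Riemann sums with arbitrary tags. The limits are taken in probability for processes and, equivalently, in $L^\alpha$ for their kernels. Let $D[p,q]$ be the Banach space of real left-continuous functions with right limits, with the supremum norm. We write $X\in\mathcal R[p,q]$ if $\int_p^q\chi(u)X_u\,du$ exists for every $\chi\in D[p,q]$.

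**Theorem.** *Let $X_t=\int_S f_t\,dM$, $t\in\mathbb R$, be a measurable process with stationary increments. Suppose that $f_t(s)$ is jointly Borel and that the family $(f_u-f_v)_{u,v\in\mathbb R}$ is minimal.*

*(i) There are a nonsingular flow $\varphi$ and a cocycle $a$ such that*
$$
U_t(f_u-f_v)=f_{u+t}-f_{v+t}\qquad(t,u,v\in\mathbb R).\tag{1}
$$

*(ii) If $X\in\mathcal R[0,1]$, then for each sign $\sigma=\pm1$ there is $g\in L^\alpha$ such that*
$$
f_t-f_0=U_tg-g+\sigma\int_0^tU_ug\,du\qquad(t\in\mathbb R).\tag{2}
$$

*Either (1) or (2) determines $\varphi_t$ and $a_t$ a.e., for every $t$.*

This contains the main representation theorem of [1], Theorem 2.8. That theorem assumes minimality for the kernel of an associated stationary process, which is equivalent to our assumption (Section 4). Both signs occur in [1], plus in its formula (2.4) and minus in Theorem 2.8, so we prove both. We also prove its general Masani theorem (Theorem 2.2) and its self-similar representation (Theorem 3.2).

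### Previous proofs

The proof in [1] extends Masani's transformation [5, 6] to pass to a stationary process. It then quotes Rosiński's structure theorem [2], and returns to kernels by quoting results on integrating stable processes.

Rosiński's theorem is the deep step. Its proof uses Hardin's theory of isometries on subspaces of $L^\alpha$ [3] to obtain a transformation for each time separately. It then uses Mackey's point realization theorem [4] to obtain a measurable flow. See [9] for a book account.

Two later approaches to the stationary case use Lévy measures. Roy [7] treats discrete time through the structure theory of Maharam extensions. Kabluchko and Stoev [8] obtain measure-preserving flows for infinitely divisible processes from a conjugacy lemma, and still use Mackey's theorem in continuous time. For the Masani step, [10] gives a short proof under a first moment assumption, which excludes $\alpha\le1$.

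### What is new

The simplification is the pair of explicit formulas (3) below. They are jointly Borel by construction. Two substitutions in one integral identity give the representation, nonsingularity and the Radon–Nikodym derivative. The a.e. group law, the cocycle law and uniqueness then follow from homogeneity.

This removes the isometry theory, Boolean actions, the selection of measurable versions and the stochastic Fubini theorem. The construction also applies directly to increments, so (i) no longer needs the integrability hypothesis of [1].

The remaining ideas are known, and we prove what we use. Lemma 1 is a form of the uniqueness of the spectral measure; compare the homogeneous functionals of [11]. Step 3 in Section 2 is the classical device of embedding a space into a space of paths, as in [4]. Section 3 condenses the Borel–Cantelli and Banach–Steinhaus arguments of [1].

Beyond basic measure theory, the proof uses these facts:

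- A finite measure on $\mathbb R^n$ is determined by its Fourier transform.
- A Borel injection between standard Borel spaces is an isomorphism onto a Borel set, and all uncountable standard Borel spaces are isomorphic [12, §15].
- A pointwise limit of a sequence of continuous linear maps from a Banach space to a topological vector space is continuous (Banach–Steinhaus, [13, Theorem 2.8]).

## 2. The flow

Give $\mathbb F^I$ the product σ-field. A measurable function on this space depends on only countably many coordinates.

**Lemma 1.** *Let $h=(h_u)_{u\in I}\subset L^\alpha$. Let $\Psi:\mathbb F^I\to[0,\infty)$ be measurable, with $\Psi(zx)=|z|^\alpha\Psi(x)$ for $z\ne0$. Then $\int\Psi(h)\,d\mu$ is determined by the numbers $\int|\ell(h)|^\alpha d\mu$, where $\ell$ ranges over finite linear combinations of coordinates.*

*Proof.* We may assume that $I$ is countable. Let $m(dz)=|z|^{-\alpha-d}dz$ on $\mathbb F$, where $d=\dim_{\mathbb R}\mathbb F$. Let $\nu$ be the image of $\mu\otimes m$ under $(s,z)\mapsto zh(s)$. By scaling,
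$$
Q(\ell):=\int(1-\cos\operatorname{Re}\ell)\,d\nu=\kappa\int|\ell(h)|^\alpha d\mu,
$$
where $0<\kappa<\infty$ because $0<\alpha<2$. Since $\nu$ is symmetric,
$$
\int e^{i\operatorname{Re}\ell}\,(1-\cos\operatorname{Re}\ell')\,d\nu
=\tfrac12Q(\ell+\ell')+\tfrac12Q(\ell-\ell')-Q(\ell).
$$
Thus $Q$ determines each finite measure $(1-\cos\operatorname{Re}\ell')\,\nu$. Countably many of the sets $\{\cos\operatorname{Re}\ell'\ne1\}$ cover $\mathbb F^I\setminus\{0\}$, so $Q$ determines $\nu$ off $0$. Finally, $\Psi(0)=0$, and scaling gives
$$
\nu\{\Psi>1\}=m\{|z|>1\}\int\Psi(h)\,d\mu.\qquad\square
$$

**Proposition 2.** *Let $\mathbb R$ act on a set $I$, the action being written $u\mapsto u+t$. Let $(h_u)_{u\in I}\subset L^\alpha$ be minimal, with $(t,s)\mapsto h_{u+t}(s)$ Borel for each $u$. Suppose that $\|\sum_u\lambda_uh_{u+t}\|_\alpha$ is independent of $t$ for every finite linear combination. Then there are a nonsingular flow and a cocycle with $U_th_u=h_{u+t}$ for all $t,u$. For each $t$ they are unique a.e.*

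*Proof.* **Step 1: two formulas.** Regard $S$ as a Borel subset of $[0,1]$, and put $\mathbf h_t(s)=(h_{u+t}(s))_{u\in I}$. By minimality, the identity map of $S$ agrees a.e. with a Borel function of countably many ratios. Hence there is a measurable $\Phi:\mathbb F^I\to S$ with
$$
\Phi(zx)=\Phi(x)\quad(z\neq0),\qquad \Phi(\mathbf h_0(s))=s\quad\text{a.e.}
$$
By full support and σ-finiteness, there are $u_1,u_2,\dots$ such that the sets $\{h_{u_n}\ne0\}$ cover almost all of $S$. Put $C(x)=x_{u_n}/h_{u_n}(\Phi(x))$ for the first $n$ with nonzero denominator, and $C(x)=0$ if there is none. Then
$$
C(zx)=zC(x)\quad(z\ne0),\qquad C(\mathbf h_0(s))=1\quad\text{a.e.}
$$
Define the jointly Borel functions
$$
\boxed{\ \psi_t(s)=\Phi(\mathbf h_t(s)),\qquad c_t(s)=C(\mathbf h_t(s)).\ }\tag{3}
$$

**Step 2: their properties.** By Lemma 1, $\int\Psi(\mathbf h_t)\,d\mu=\int\Psi(\mathbf h_0)\,d\mu$ for each of
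$$
\Psi(x)=|x_u-C(x)h_u(\Phi(x))|^\alpha,\qquad \Psi(x)=|C(x)|^\alpha\,1_B(\Phi(x)),
$$
where $u\in I$ and $B\subset S$ is Borel. At time $0$ the integrals are $0$ and $\mu(B)$. Therefore
$$
h_{u+t}=c_t\cdot(h_u\circ\psi_t)\ \text{ a.e.},\qquad \int_{\psi_t^{-1}B}|c_t|^\alpha d\mu=\mu(B).\tag{4}
$$
The first identity, with $u=u_n-t$ for all $n$, shows that $c_t\ne0$ a.e. The second then shows that $\psi_t$ is nonsingular.

By (4), $\mathbf h_{r+t}=c_t\cdot(\mathbf h_r\circ\psi_t)$ a.e. in each coordinate. Apply $\Phi$ and $C$, which use only countably many coordinates:
$$
\psi_{r+t}=\psi_r\circ\psi_t,\qquad c_{r+t}=c_t\cdot(c_r\circ\psi_t)\quad\text{a.e.}\tag{5}
$$
Uniqueness follows in the same way. If $\mathbf h_t=c'\cdot(\mathbf h_0\circ\varphi')$ a.e. in each coordinate, with $c'\ne0$ a.e. and $\varphi'$ nonsingular, then applying $\Phi$ and $C$ gives $\psi_t=\varphi'$ and $c_t=c'$ a.e.

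It remains to find a flow with $\varphi_t=\psi_t$ a.e. for each $t$. For then (4) gives $\rho_t=|c_t|^\alpha$, and $a_t=c_t/|c_t|$, taken to be $1$ where $c_t=0$, is the required cocycle.

**Step 3: the group law at every point.** The translations $\theta_tx=x(\cdot+t)$ form a jointly continuous flow on $E=L^2(\mathbb R,e^{-|r|}dr)$. Let $j(s)\in E$ be the path $r\mapsto\psi_r(s)$. The map $j$ is Borel, because $E$ is separable and each function $\|j(\cdot)-x\|$ is Borel. By (5) and Fubini's theorem, $j\circ\psi_t=\theta_t\circ j$ a.e. for each $t$, and the Borel set
$$
S_1=\{s:\psi_{-r}(\psi_r(s))=s\text{ for a.e. }r\}
$$
is conull. The definition of $S_1$ shows that $j$ is injective on it.

Suppose that $S_1$ is uncountable. It then contains an uncountable Borel null set $N$: identify $S_1$ with a square and take a null vertical segment. The complements of $S_1\setminus N$ in $S$ and of $j(S_1\setminus N)$ in $E$ are uncountable Borel sets, hence isomorphic. So $j|_{S_1\setminus N}$ extends to a Borel isomorphism $J:S\to E$. Put $\varphi_t=J^{-1}\theta_tJ$. For a.e. $s$, both $s$ and $\psi_t(s)$ lie in $S_1\setminus N$, so $\varphi_t=\psi_t$ a.e.

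If $S_1$ is countable, $\mu$ is carried by the points of positive mass. Each $\psi_t$ preserves this set, and a.e. identities hold everywhere on it. Put $\varphi_t=\psi_t$ there and $\varphi_t=\mathrm{id}$ elsewhere. $\square$

The case $I=\mathbb R$ is Rosiński's theorem. The same proof works for actions of $\mathbb Z$, with counting measure in place of $dr$.

## 3. Masani's formula

We first recall the elementary properties of Riemann integrals in probability. Integrability passes to subintervals, with uniform convergence of the sums. To see this, complete two tagged partitions of a subinterval in the same way and use the Cauchy criterion. Taking a one-cell partition then shows that indefinite integrals are continuous. For a tight integrand a single cell contributes $o(1)$, so integrals over adjacent intervals can be joined.

For $\sigma=1$, the next statement is Theorem 2.2 of [1]. Stability is not assumed.

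**Proposition 3.** *Fix $\sigma=\pm1$. Let $X$ be a measurable process with stationary increments such that $X_0=0$, $X\in\mathcal R[0,1]$, and*
$$
\mathbb E\log^+|X_1|<\infty,\qquad \mathbb E\log^+\Big|\int_0^1e^{\sigma u}X_u\,du\Big|<\infty.
$$
*Then $W_t=\int_0^\infty e^{-v}X_{t-\sigma v}\,dv$ exists. The process $Y=X-W$ is stationary and stochastically continuous, belongs to every $\mathcal R[p,q]$, and satisfies*
$$
X_t=Y_t-Y_0+\sigma\int_0^tY_u\,du.\tag{6}
$$
*Conversely, if $Y$ is stationary and belongs to every $\mathcal R[p,q]$, then (6) defines a process with stationary increments.*

*Proof.* Translation of a measurable function is continuous in measure on bounded intervals. By dominated convergence,
$$
\mathbb E(|X_r|\wedge1)=\mathbb E\int_0^1\big(|X_{u+r}-X_u|\wedge1\big)\,du\longrightarrow0\qquad(r\to0).
$$
So $X$ is stochastically continuous, hence tight on compact intervals. By stationarity of increments it belongs to each $\mathcal R[n,n+1]$, and therefore to every $\mathcal R[p,q]$.

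*Existence.* For $n\in\mathbb Z$ and $0\le r\le1$, put $V_n(r)=\int_0^re^{\sigma v}(X_{n+v}-X_n)\,dv$. Then
$$
\int_n^{n+r}e^{\sigma u}X_u\,du=e^{\sigma n}\Big(V_n(r)+X_n\int_0^re^{\sigma v}dv\Big).\tag{7}
$$
The variables $|V_n(1)|+|X_{n+1}-X_n|$ have a common law with a finite logarithmic moment. By Borel–Cantelli they are a.s. $O(e^{|n|/2})$, and by summation so is $X_n$. Also, $V_n(r)$ has the law of $V_0(r)$, and these laws are tight by continuity in $r$.

Hence, as $\sigma n\to-\infty$, the terms (7) are a.s. summable for $r=1$ and tend to $0$ in probability uniformly in $r$. Substituting $u=t-\sigma v$, we see that $W_t$ exists in probability, and a.s. along integer cutoffs in $u$. The formula
$$
Y_t=\int_0^\infty e^{-v}(X_t-X_{t-\sigma v})\,dv\tag{8}
$$
shows that $Y$ is stationary.

*The identity.* Fix $p<q$. The map $T\chi=\int_p^q\chi(u)X_u\,du$ is a pointwise limit of Riemann sums, so it is continuous on $D[p,q]$ by Banach–Steinhaus. For $p\le t\le q$,
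$$
W_t=e^{\sigma(p-t)}W_p+Tk_t,\qquad k_t(u)=\sigma e^{\sigma(u-t)}1_{\{u\le t\}}.\tag{9}
$$
Since $e^{\sigma t}Tk_t$ is an indefinite integral, $W$ and $Y$ are stochastically continuous.

For $\chi\in D[p,q]$, the scalar Riemann sums of $\int_p^q\chi(t)k_t(u)\,dt$ converge uniformly in $u$. Indeed, the error is at most a constant times the gap between the upper and lower sums of $\chi(t)e^{-\sigma t}$, plus $O(\text{mesh})$ from the cutoff at $u$. The limit is continuous in $u$, so we may apply $T$. This shows that $W$, and hence $Y$, lies in $\mathcal R[p,q]$.

For $\chi=1$ the limit is $1-\sigma k_q$, so (9) gives
$$
\int_p^qW_t\,dt=\sigma(1-e^{\sigma(p-q)})W_p+T1-\sigma Tk_q=\int_p^qX_t\,dt-\sigma(W_q-W_p).
$$
Thus $W_q-W_p=\sigma\int_p^qY_t\,dt$, which proves (6).

For the converse, (6) gives $X_{t+\tau}-X_\tau=Y_{t+\tau}-Y_\tau+\sigma\int_0^tY_{u+\tau}\,du$. The law of this process does not depend on $\tau$. $\square$

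## 4. Proof of the Theorem

Apply Proposition 2 to $h_{(u,v)}=f_u-f_v$, with $(u,v)+t=(u+t,v+t)$. Its invariance hypothesis is exactly stationarity of increments. This proves (i) and uniqueness under (1).

For (ii), subtract $f_0$, so that $X_0=0$. The map $h\mapsto\int h\,dM$ is a linear homeomorphism of $L^\alpha$ onto a space of SαS variables that is closed under convergence in probability, as the characteristic function shows. These variables have finite logarithmic moments, so Proposition 3 applies. In terms of kernels, (8) and (6) say that $Y_t=\int g_t\,dM$, where
$$
g_t=\int_0^\infty e^{-v}(f_t-f_{t-\sigma v})\,dv,\qquad f_t=g_t-g_0+\sigma\int_0^tg_u\,du.\tag{10}
$$
Since $U_t$ is a linear isometry, (1) and the first formula give $g_t=U_tg_0$. The second formula is then (2), with $g=g_0$.

Finally, if any flow and cocycle satisfy (2), applying their isometry $U_\tau$ to (2) gives $U_\tau(f_t-f_0)=f_{t+\tau}-f_\tau$. So they satisfy (1), and uniqueness follows. $\square$

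**The minimality hypothesis.** In [1] it is the family $(g_t)$ that is assumed minimal. Formulas (10) were derived without minimality. They show that $(g_t)$ and $(f_u-f_v)$ have the same closed linear span, so it suffices to check that minimality depends only on this span.

This is clear for full support. Given a family $(h_u)$ with full support, let $w(s)$ be the first nonzero $h_{u_n}(s)$, with $u_n$ as in Step 1. Each $h_u/w$ is measurable for the ratio σ-field. By linearity and a.e. convergent subsequences, so is $k/w$ for every $k$ in the closed span, modulo null sets. Hence so is $k/k'=(k/w)/(k'/w)$. The family and its closed span therefore have the same ratio σ-field.

**Self-similar processes.** Let $(f_t)_{t>0}$ be a jointly Borel minimal kernel of an $H$-self-similar SαS process. Proposition 2, applied to the Lamperti transform $h_u=e^{-Hu}f_{e^u}$, gives a unique flow and cocycle with
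$$
f_t=t^HU_{\log t}f_1,\qquad f_{\lambda t}=\lambda^HU_{\log\lambda}f_t\qquad(t,\lambda>0).
$$
This is Theorem 3.2 of [1].

## 5. Complement: the integral in (2)

This section is not needed for the proof. It explains when (2) can be read pointwise in $s$.

**The integral equals the Lebesgue integral $\int_0^tU_ug(s)\,du$ at almost every $s$ where the latter exists.** Take $t>0$; the case $t<0$ is the same. Use $n$ equal cells with tags $t(i+r)/n$, where $0\le i<n$ and $r\in[0,1]$. The Riemann sums converge in $L^\alpha$, uniformly in $r$.

For a scalar function $x\in L^1[0,t]$, the same sums converge to $\int_0^t x$ in $L^1(dr)$. This is clear for continuous $x$, and it extends by density because the sums have $L^1(dr)$ norm at most $\|x\|_1$. Comparing the two limits in measure proves the claim. For $\alpha\ge1$ the Lebesgue integral exists a.e., since $\int_0^t\|U_ug\|_\alpha^\alpha\,du<\infty$.

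**For $\alpha<1$ the Lebesgue integral need not exist.** On $S=\mathbb R$ with Lebesgue measure, put
$$
K_n(x)=x^{-1}1_{\{\exp(-2^n)<|x|<1\}},\qquad K=\sum_{n\ge1}2^{-n}K_n,\qquad f_t=K(\cdot+t)-K.
$$
Then $K\in L^\alpha$, but $K$ is not locally integrable. As $n\to\infty$, the sets $\{f_u-f_n\neq0\}$ converge to $\{s:0<|s+u|<1\}$. These sets cover $\mathbb R$ and generate its Borel σ-field, so the increments are minimal. By uniqueness, $U_t$ is translation.

The weak type inequality for the maximal Hilbert transform states that $|\{H^*\eta>y\}|\le C\|\eta\|/y$ for finite signed measures $\eta$. Integrating it over an interval of length $3$ gives
$$
\int\Big|\sum_iw_iK_n(s+\xi_i)\Big|^\alpha ds\le C_\alpha\Big(\sum_i|w_i|\Big)^\alpha\qquad(\xi_i\in[0,1]),
$$
uniformly in $n$. For fixed $n$, the Riemann sums of $\int_0^1\chi(u)K_n(\cdot+u)\,du$ converge in $L^\alpha$ by bounded convergence. Since $\sum2^{-n\alpha}<\infty$, it follows that $X\in\mathcal R[0,1]$.

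If (2) held with Lebesgue integrals, then $g$ would be locally integrable, and hence so would $f_3$. It is not. So the Riemann interpretation is necessary at this level of generality.
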